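\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title[Phase shifts of Schwartz potentials]{Every rapidly decreasing
  sequence of phase shifts comes from a Schwartz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We solve the existence problem of fixed-energy inverse scattering
  for real radial potentials of Schwartz class. In every dimension
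  $n\geq2$, a real sequence consists of the phase shifts of such a
  potential if and only if it decreases rapidly modulo $\pi$. No
  smallness is assumed. The potential may also be prescribed in a
  ball, or the ball may be an obstacle. For Maxwell's equations we
  show that a perfectly conducting ball can be made exactly invisible
  at one frequency by a smooth, positive and isotropic medium which
  approaches vacuum faster than any power. The proof moves
  Bl{\aa}sten's exponential with a square root phase to the plane of
  complex angular momentum.

  \medskip\noindent{\bf Keywords} inverse scattering, fixed energy,
  phase shifts, characterization of data, isotropic cloaking.

  \medskip\noindent{\bf Mathematics Subject Classification (2020)}:
  81U40, 35P25 (primary); 34A55, 78A46 (secondary).
\end{abstract}

\maketitle

\section{Introduction and results}
One of the oldest questions of inverse scattering is which sequences
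occur as the phase shifts of a potential at one energy. Let $n\geq2$,
$k>0$, and let $V$ be a real, radial, rapidly decaying potential. The
regular solutions of
\[
(\Delta+k^2-V)u=0
\]
separate as $u=r^{-\nu_0}\varphi_l(r)\mathcal Y_l(\hat x)$. Here
$r=\abs{x}$, $\hat x=x/r$, $\mathcal Y_l$ is a spherical harmonic of
degree $l$, and $\nu_l=l+(n-2)/2$. At infinity $\varphi_l$ is a
multiple of
\begin{equation}\label{phase}
  \cos\delta_l\,J_{\nu_l}(kr)-\sin\delta_l\,Y_{\nu_l}(kr)+o(r^{-1/2}).
\end{equation}
The real numbers $\delta_l$, defined modulo $\pi$, are the \emph{phase
  shifts}. The scattering matrix multiplies $\mathcal Y_l$ by
$e^{2i\delta_l}$, so they encode all far-field measurements at
wavenumber $k$. We call a sequence \emph{rapidly decreasing} if it is
$O(l^{-m})$ for every $m$.

The construction of a potential from given phase shifts goes back to
Regge \cite{Regge}, Newton \cite{Newton} and Sabatier
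\cite{Sabatier66,Sabatier67}; see also \cite{Loeffel} and the book
\cite{CS}. The Newton--Sabatier method produces potentials with slowly
decaying tails in general. It also needs an integral equation to be
solvable at every radius, and this can fail \cite{Ramm}. In the plane
Novikov \cite{Novikov86} showed, with no symmetry assumption, that
unitarity and reciprocity suffice for the existence of a potential
when the amplitude is small. These potentials too may decay slowly.

Fast decay is a delicate requirement. For $n\geq3$ an exponentially
decaying potential is determined by its data \cite{Novikov94,ER}, and
the same holds for certain analytic radial potentials \cite{DN}. In
the plane, Grinevich and Novikov \cite{GN95} showed that the
generalized scattering data of small Schwartz potentials obey
infinitely many dispersion relations. They solved the relations for
zero amplitude and found transparent radial Schwartz potentials. The
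history of transparent potentials is reviewed in \cite{GN24}. That
line of work concerns the single sequence $\delta_l=0$. It leaves open
which other sequences occur.

\medskip
Our first result answers this for radial Schwartz potentials. The
obvious necessary condition is sufficient, however large the data
are. The precise statement is Theorem~\ref{thmChar}.
\begin{theorem}
  A real sequence is the sequence of phase shifts of a real radial
  potential in $\mathcal S(\R^n)$ if and only if it is rapidly
  decreasing modulo $\pi$.
\end{theorem}

The data can be attained even if a given scatterer has to be left
untouched. This is Theorem~\ref{thmMain}.
\begin{theorem}
  Take a sound-soft or sound-hard ball, or a bounded real radial
  potential of compact support. Its phase shifts can be changed into
  any rapidly decreasing real sequence by adding a real radial
  Schwartz potential which vanishes in a ball of any prescribed size.
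\end{theorem}

\medskip
This bears on cloaking. The exact cloaks of transformation optics are
anisotropic and singular \cite{PSS,GKLU07}. For isotropic media the
uniqueness theorems are usually read as ruling out perfect
invisibility \cite{Leonhardt}. Isotropic constructions for hiding a
given object have accordingly been approximate
\cite{GKLU11,GT}. Exact invisibility has been obtained for finitely
many directions \cite{BCN}, and for special media with gain and loss
\cite{LM}. We show that a lossless isotropic cloak can be exact if it
is allowed a rapidly decaying tail. Theorem~\ref{thmMaxwell} contains
the following.
\begin{theorem}
  Fix a frequency and a perfectly conducting ball in $\R^3$. There are
  smooth positive scalar functions $\varepsilon,\mu$, with
  $\varepsilon-1$ and $\mu-1$ in the Schwartz class, such that the
  ball surrounded by this medium has the same electromagnetic
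  scattering matrix as vacuum.
\end{theorem}

\medskip
The starting point is an idea of Bl{\aa}sten \cite{Blasten}. To treat
non-convex corners of sources he replaced the exponential of a linear
function, which decays only in an open half-plane, by
\[
u_0(sz),\qquad u_0(z)=\exp(-\sqrt z),\quad s>0,
\]
which decays along every ray except the branch cut. Its contribution
to an integral identity is then small on a whole circular arc. We use
superpositions of these functions with the angular momentum $\lambda$
in the place of $z$. They serve as the density of an integral equation
on a vertical line, along which $e^{-s\lambda}$ would not decay. We
push the line out to an arc of radius about $\sqrt r$, where the
density is small, and this makes the resulting potential small at
distance $r$. In this way we control all large $l$ at once. The
finitely many remaining phase shifts are tuned by a layered shell, and
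a topological argument joins the two parts. The sources of the other
ingredients are listed in Section~\ref{secRelation}.

\section{A decaying function of the angular momentum}
In this section and the next $k=1$, $\nu_0\geq0$, $\nu_l=\nu_0+l$, and
$(\delta_l)_{l\geq0}$ is a fixed rapidly decreasing real sequence. Put
$D=r\,d/dr$ and $[f,g]=fDg-gDf$. The radial equation of order $\nu$ is
\begin{equation}\label{radial}
  D^2\varphi=(\nu^2-r^2+r^2V)\varphi.
\end{equation}
Its solutions for $V=0$ are the \emph{cylinder functions}. If $f,g$
are cylinder functions of orders $\lambda,\nu$, then
\begin{equation}\label{green}
  D[f,g]=(\nu^2-\lambda^2)fg.
\end{equation}
We use the following facts from \cite[Chapter 10]{DLMF}. For
$\nu,r>0$,
\begin{equation}\label{facts}
  [J_\nu,Y_\nu]=\frac2\pi,\quad \abs{J_\nu}\leq1,\quad
  \abs{DJ_\nu}\leq\nu+r,\quad
  \int_0^\infty J_\nu^2\,\frac{dr}r=\frac1{2\nu}.
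\end{equation}
For fixed $r$ and $\nu\to+\infty$,
\begin{equation}\label{largeOrder}
  J_\nu\sim\frac{DJ_\nu}\nu\sim\frac{(r/2)^\nu}{\Gamma(\nu+1)},\qquad
  -Y_\nu\sim\frac{DY_\nu}\nu\sim\frac{\Gamma(\nu)}{\pi(r/2)^\nu}.
\end{equation}

\begin{lemma}\label{lemB}
  With the principal branch of the square root, let
  \[
  b(\lambda)=u_0(\lambda)+\sum_{j\geq1}j^3\abs{\delta_j}\,u_0(\lambda/j).
  \]
  Then $b$ is holomorphic in $\C\setminus(-\infty,0]$. On $[0,\infty)$
  it is positive, decreasing and $O(\lambda^{-m})$ for every
  $m$. Moreover $\abs{b(\lambda)}\leq b(\abs\lambda/2)$ for
  $\Re\lambda\geq0$, and
  \begin{equation}\label{bLower}
    b(\nu_l)\geq e^{-\sqrt{\nu_l}},\qquad
    l^3\abs{\delta_l}\leq Cb(\nu_l).
  \end{equation}
\end{lemma}
\begin{proof}
  The series converges uniformly since $\abs{u_0}\leq1$. The decay
  follows from $u_0(y/j)\leq(2m)!\,(j/y)^m$ for $y>0$. In the right
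  half-plane $\Re\sqrt\lambda\geq\sqrt{\abs\lambda/2}$, which gives
  the upper bound. For \eqref{bLower} keep only the first term, or
  only the term $j=l$.
\end{proof}

We need a bound for Hankel functions of complex order.
\begin{lemma}\label{lemHankel}
  Let $\Re\lambda\geq0$, $r\geq1$, and define $X>0$ by
  $r\sinh X=\pi\abs\lambda+1$. Then
  \[
  \abs{H^{(1)}_\lambda(r)}+\frac{\abs{DH^{(1)}_\lambda(r)}}{r+\abs\lambda}
  \leq C(1+X)\,e^{X\Re\lambda+\pi\Im\lambda/2}.
  \]
\end{lemma}
\begin{proof}
  Shifting the variable in \cite[10.9.18]{DLMF} gives
  \[
  H^{(1)}_\lambda(r)=\frac{e^{-i\pi\lambda/2}}{\pi i}
  \int_{-\infty-i\pi/2}^{\infty+i\pi/2}e^{ir\cosh\zeta-\lambda\zeta}\,d\zeta.
  \]
  At $\zeta=x+iy$ the integrand has modulus
  $\exp(-r\sinh x\sin y-x\Re\lambda+y\Im\lambda)$. Applying $D$ adds a
  factor of modulus at most $r\cosh x$. We integrate along the broken
  line with vertices $-X-i\pi/2$, $-X$, $X$, $X+i\pi/2$.

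  On the vertical segments $r\sinh x\sin y\geq2\abs\lambda\abs y$. So
  on the bounded part of the path, which has length $2X+\pi$, the
  modulus is at most $e^{X\Re\lambda}$. Also
  $r\cosh x\leq r+\pi\abs\lambda+1$ there. On the two rays the modulus
  is at most $e^{-\Phi(\abs x)}$, where
  $\Phi(x)=r\sinh x-x\Re\lambda-\pi\abs\lambda/2$. For $x\geq X$ we
  have $1\leq r\cosh x\leq2\Phi'(x)$. Hence each ray contributes at
  most $2e^{-\Phi(X)}\leq2e^{X\Re\lambda}$ to either integral.
\end{proof}

Let $\kappa_l=10^{-3}(l+1)^{-2}$. Our parameters range over the cube
\[
\mathcal D=\{d=(d_l)_{l\geq0}\mid -\kappa_l\leq d_l\leq\kappa_l\},
\]
which is compact in the product topology. Write
$F^*(\lambda)=\overline{F(\bar\lambda)}$. For $d\in\mathcal D$ set
\begin{gather*}
  G(\lambda)=e^{i\pi(\lambda-\nu_0)}
  +i\sum_{l\geq0}d_l\int_0^1e^{i\pi s(\lambda-\nu_l)}\,ds,\qquad
  \alpha=\frac{G+G^*}2,\quad\beta=\frac{G-G^*}{2i},\\
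  \chi_\lambda=\alpha(\lambda)J_\lambda-\beta(\lambda)Y_\lambda
  =\tfrac12\big(G(\lambda)H^{(1)}_\lambda+G^*(\lambda)H^{(2)}_\lambda\big).
\end{gather*}
These are entire in $\lambda$, and
$\chi_{\bar\lambda}=\overline{\chi_\lambda}$. We have
\begin{equation}\label{Gbound}
  \abs{G(\lambda)}\leq2\max(1,e^{-\pi\Im\lambda}),
\end{equation}
so in particular $\abs\alpha\leq2$ on $\R$.

\begin{lemma}\label{lemZeros}
  We have $\beta(\nu_l)=d_l$. Outside the discs
  $\abs{\lambda-\nu_0-j}<1/4$, $j\in\Z$, we have
  $\abs{\beta(\lambda)}\geq ce^{\pi\abs{\Im\lambda}}$ with an absolute
  constant $c>0$. The disc around $\nu_l$ contains exactly one zero
  $z_l$ of $\beta$. It is real and continuous in $d$, and
  \[
  2\leq\abs{\beta'(z_l)}\leq4,\qquad
  \abs{d_l}/4\leq\abs{z_l-\nu_l}\leq\abs{d_l}/2.
  \]
\end{lemma}
\begin{proof}
  The definition gives
  \[
  \beta(\lambda)=\sin\pi(\lambda-\nu_0)
  \Big(1+\sum_{l\geq0}\frac{(-1)^ld_l}{\pi(\lambda-\nu_l)}\Big),
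  \]
  so $\beta(\nu_l)=d_l$. Outside the discs the sum has modulus below
  $1/100$. This gives the lower bound. By Rouch\'e's theorem each disc
  contains one zero, which depends continuously on $d$. It is real
  since $\beta=\beta^*$. On $\R$ we have
  $\abs{\beta'(\lambda)-\pi\cos\pi(\lambda-\nu_0)}<1/100$. Thus
  $2\leq\abs{\beta'}\leq4$ on the real diameter of each disc, and the
  mean value theorem finishes the proof.
\end{proof}

Let $\gamma=\nu_0+3/2$. For $N=\gamma+j$, $j=0,1,\ldots$, let
$\Gamma_N$ be the boundary of
$\{\Re\lambda>\gamma,\ \abs\lambda>N\}$, oriented upwards. Given $t>0$
we define a complex measure $\m_N$ on
$\Sigma_N=\Gamma_N\cup\{z_l\mid z_l>N\}$ by
\[
\int F\,d\m_N=\frac1{2\pi i}\int_{\Gamma_N}F\rho\,d\lambda
+\sum_{z_l>N}F(z_l)\Res_{z_l}\rho,\qquad
\rho(\lambda)=\frac{\pi t\lambda b(\lambda)}{\beta(\lambda)}.
\]
The contour stays at distance at least $1/2$ from $\nu_0+\Z$. We say
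that $N=\gamma+j$ is \emph{admissible} for $r\geq1$ if
$j\leq\sqrt r\leq j+2$. Then
\begin{equation}\label{adm}
  \sqrt r/2\leq N\leq\gamma+\sqrt r.
\end{equation}
The corresponding intervals of $r$ overlap and cover
$[1,\infty)$. Finally put
\[
w(\lambda)=e^{\pi\abs{\Im\lambda}/2}\,b(\abs\lambda/2)^{-1/4},\qquad
\Omega(\lambda,\nu)=\frac{[\chi_\lambda,\chi_\nu]}{\nu^2-\lambda^2}.
\]
The numerator of $\Omega$ vanishes on the diagonal, so $\Omega$ is
holomorphic for $\Re\lambda,\Re\nu>0$. By \eqref{green},
$D\Omega=\chi_\lambda\chi_\nu$.

\begin{proposition}\label{propMeasure}
  Let $N<N'$. Let $F$ be $\m_N$-integrable and holomorphic in
  $\Re\lambda>0$, except possibly for a pole at a point $\nu\in(N,N')$
  with $\beta(\nu)\neq0$. Then
  \begin{equation}\label{shift}
    \int F\,d\m_{N'}-\int F\,d\m_N=\Res_\nu(F\rho),
  \end{equation}
  the right-hand side being zero if there is no pole. Moreover
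  \begin{equation}\label{mass}
    \int w^2\,d\abs{\m_N}\leq Ct\,b(N/2)^{1/4}.
  \end{equation}
  If $N$ is admissible for $r$ and $\lambda,\nu\in\Sigma_N$, then for
  all $j\geq0$
  \begin{equation}\label{kernel}
    \abs{\nu^2D^j\chi_\nu}\leq C_jr^jw(\nu),\qquad
    \abs{\nu^2D^j\Omega(\lambda,\nu)}\leq C_jr^{j+1}w(\lambda)w(\nu).
  \end{equation}
  The constants do not depend on $d,t,N,r$.
\end{proposition}
\begin{proof}
  The cycle $\Gamma_{N'}-\Gamma_N$ is the positively oriented boundary
  of the set $\{\Re\lambda>\gamma,\ N<\abs\lambda<N'\}$. The residues
  at the zeros $z_l$ in this set cancel the atoms of $\m_N$ that are
  missing from $\m_{N'}$. This proves \eqref{shift}.

  By Lemmas \ref{lemB} and \ref{lemZeros}, both the density and the
  atoms of $w^2\abs{\m_N}$ are at most
  \[
  Ct\abs\lambda\,b(\abs\lambda/2)^{1/2}
  \leq Ct\abs\lambda^{-2}\,b(N/2)^{1/4}.
  \]
  The arc in $\Gamma_N$ has length at most $\pi N$, so \eqref{mass}
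  follows.

  Next we show that
  \begin{equation}\label{chiPoly}
    \abs{\chi_\lambda}+r^{-1}\abs{D\chi_\lambda}\leq Cw_0(\lambda),
    \qquad w_0(\lambda)=\abs\lambda^{\gamma+3}e^{\pi\abs{\Im\lambda}/2},
  \end{equation}
  at the atoms and within distance $1$ of $\Gamma_N$. At an atom
  $\chi_{z_l}=\alpha(z_l)J_{z_l}$, and \eqref{facts} applies. Near
  $\Gamma_N$ use Lemma~\ref{lemHankel}, \eqref{Gbound} and
  $H^{(2)}_\lambda=\overline{H^{(1)}_{\bar\lambda}}$. Near the arc
  $\abs\lambda\leq C\sqrt r$ and $X\leq(\pi\abs\lambda+1)/r$, so $X$
  and $X\Re\lambda$ are bounded. Near the vertical part
  $\Re\lambda\leq\gamma+1$ and $e^X\leq C\abs\lambda$. In both cases
  we get \eqref{chiPoly}.

  We claim that
  $\abs{\Omega(\lambda,\nu)}\leq Crw_0(\lambda)w_0(\nu)$ on
  $\Sigma_N\times\Sigma_N$. If $\abs{\lambda-\nu}\geq1/4$ this follows
  from \eqref{chiPoly}. For closer points of $\Gamma_N$ apply the
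  maximum principle in the disc $\abs{\nu-\lambda}\leq1$. The only
  other case is $\lambda=\nu=z_l$, where
  \[
  \Omega(z_l,z_l)=\alpha(z_l)^2\int_0^rJ_{z_l}(s)^2\,\frac{ds}s
  -\frac{\alpha(z_l)\beta'(z_l)}{\pi z_l}
  \]
  is bounded by \eqref{facts}. Higher derivatives are estimated from
  $D^2\chi_\nu=(\nu^2-r^2)\chi_\nu$ and
  $D\Omega=\chi_\lambda\chi_\nu$. Since
  $\abs\lambda^mw_0(\lambda)\leq C_mw(\lambda)$ for every $m$, we
  obtain \eqref{kernel}.
\end{proof}

\section{Tails and high angular momenta}
The measures $\m_N$ all act in the same way on holomorphic functions,
while their size \eqref{mass} tends to zero rapidly. We now turn them
into potentials. We write $\mathcal S_+$ for the Fr\'echet space of
smooth functions on $[1,\infty)$ whose derivatives of all orders
$j\geq0$ decay faster than any power.

\begin{lemma}\label{lemEquation}
  There is $t_0>0$ such that the following holds for $0<t\leq t_0$ and
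  $d\in\mathcal D$. For each $r\geq1$ there is a function
  $\lambda\mapsto\psi_\lambda(r)$, holomorphic in $\Re\lambda>0$, such
  that for every $N$
  \begin{equation}\label{GL}
    \psi_\nu+\int\Omega(\lambda,\nu)\psi_\lambda\,d\m_N(\lambda)=\chi_\nu,
    \qquad\Re\nu>0.
  \end{equation}
  The function $Q(r)=\int\psi_\lambda\chi_\lambda\,d\m_N(\lambda)$ is
  real, smooth and independent of $N$. If $N$ is admissible for $r$
  and $\lambda\in\Sigma_N$, then
  \begin{equation}\label{Qbound}
    \abs{D^j\psi_\lambda}\leq C_jr^jw(\lambda),\qquad
    \abs{D^jQ}\leq C_j\,t\,r^j\,b(\sqrt r/4)^{1/4},
  \end{equation}
  with $C_j$ independent of $d,t,N,r$. The map $d\mapsto Q$ is
  continuous from $\mathcal D$ to $\mathcal S_+$.
\end{lemma}
\begin{proof}
  Let $N$ be admissible for $r$. Let $\mathcal B_N$ be the Banach
  space of continuous functions on $\Sigma_N$ with finite norm
  $\sup\abs\psi/w$, and let $K$ be the integral operator in
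  \eqref{GL}. By \eqref{mass}, \eqref{kernel} and $r\leq4N^2$,
  \[
  \norm{D^jK}_{\mathcal B_N\to\mathcal B_N}
  \leq C_j\,t\,r^{j+1}b(N/2)^{1/4}\leq C_j't.
  \]
  Choose $t_0\leq1$ so that $\norm K\leq1/2$. Then
  $\psi=(1+K)^{-1}\chi$ is the only solution in $\mathcal B_N$. Since
  all their derivatives are bounded locally in $r$, both $K$ and
  $\chi$ are smooth in norm. Hence so is $\psi$. Differentiating the
  equation gives the first bound in \eqref{Qbound}, and \eqref{mass}
  with \eqref{adm} gives the second.

  The integral in \eqref{GL} converges locally uniformly for
  $\Re\nu>0$, so the equation extends $\psi$ holomorphically. Any two
  of the measures agree outside a compact set. By \eqref{shift} we may
  therefore replace $N$ by any $N'$, both in \eqref{GL} and in $Q$. If
  $N'$ is admissible too, the extension is the unique solution in
  $\mathcal B_{N'}$. Thus the constructions agree where the intervals
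  of $r$ overlap.

  We have $\overline{\int F\,d\m_N}=\int F^*\,d\m_N$. So $\psi^*$ also
  solves \eqref{GL}, whence $\psi^*=\psi$ and $Q$ is real.

  Finally fix $r$ and write
  $Q=\sum_{i\geq0}(-1)^i\int\chi\,K^i\chi\,d\m_N$. The series
  converges uniformly in $d$. The integrands, and the positions and
  masses of the atoms, are continuous in $d$. By dominated convergence
  so is each term, and hence so is $Q(r)$. The functions $Q$ form a
  bounded, hence relatively compact, subset of $\mathcal S_+$. So
  pointwise continuity implies continuity into $\mathcal S_+$.
\end{proof}

Our tail potential is
\[
W_d(r)=-2r^{-2}DQ(r),\qquad r\geq1.
\]
Let $Z$ be a cylinder function of order $\nu$, $\Re\nu>0$. Assume that
either $\nu\notin\Sigma_N$ or $Z=\chi_\nu$, and define
\[
T_NZ=Z-\int\psi_\lambda\omega_\lambda\,d\m_N(\lambda),\qquad
\omega_\lambda=\frac{[\chi_\lambda,Z]}{\nu^2-\lambda^2}.
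\]
In the second case $\omega_\lambda=\Omega(\lambda,\nu)$, so
$T_N\chi_\nu=\psi_\nu$.

\begin{lemma}\label{lemTransform}
  On the interval where $N$ is admissible, $T_NZ$ solves
  \eqref{radial} with $V=W_d$.
\end{lemma}
\begin{proof}
  Let $\mathcal L_\nu=D^2+r^2-\nu^2+2(DQ)$. We have
  $\mathcal L_\nu Z=2(DQ)Z$. From $D\omega_\lambda=\chi_\lambda Z$ and
  $(\nu^2-\lambda^2)\omega_\lambda=[\chi_\lambda,Z]$ we get
  \begin{align*}
    \mathcal L_\nu(\psi_\lambda\omega_\lambda)
    &=\omega_\lambda\mathcal L_\lambda\psi_\lambda
    +2(D\psi_\lambda)\chi_\lambda Z+\psi_\lambda D(\chi_\lambda Z)
    -\psi_\lambda[\chi_\lambda,Z]\\
    &=\omega_\lambda\mathcal L_\lambda\psi_\lambda
    +2ZD(\psi_\lambda\chi_\lambda).
  \end{align*}
  By \eqref{GL} and \eqref{kernel} the function
  $\lambda^2\psi_\lambda$ is in $\mathcal B_N$, and then so is
  $\mathcal L_\lambda\psi_\lambda$. The bounds \eqref{mass},
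  \eqref{kernel} and \eqref{Qbound} allow differentiation under the
  integral. The terms containing $DQ$ cancel, leaving
  \[
  \mathcal L_\nu T_NZ
  =-\int\omega_\lambda\,\mathcal L_\lambda\psi_\lambda\,d\m_N(\lambda).
  \]
  For $Z=\chi_\nu$, $\nu\in\Sigma_N$, this says that
  $\mathcal L_\lambda\psi_\lambda$ lies in the kernel of $1+K$. Hence
  it vanishes, and the same identity gives the claim for every $Z$.
\end{proof}

Let $f_l=f_l(r;d)$ be the solution of \eqref{radial} on $[1,\infty)$
with $\nu=\nu_l$, $V=W_d$ and the asymptotics \eqref{phase}. It is
given by the usual Volterra equation from infinity. So it is unique,
real and nontrivial, and $f_l(r)$, $Df_l(r)$ are continuous in
$d$. The next result shows that for large $l$ the single coordinate
$d_l$ can force either sign on $f_l$ at a fixed radius.

\begin{proposition}\label{propTail}
  Let $R\geq1$ and $\eta_0>0$. There are $t\in(0,t_0]$ and $L_0$ such
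  that $\abs{W_d(r)}\leq\eta_0r^{-5}$ for all $d\in\mathcal D$,
  $r\geq1$, and
  \begin{equation}\label{faces}
    \pm f_l(R)>0,\qquad\frac{Df_l(R)}{f_l(R)}\leq-\frac{\nu_l}2
  \end{equation}
  whenever $l\geq L_0$, $d\in\mathcal D$ and $d_l=\pm\kappa_l$.
\end{proposition}
\begin{proof}
  The bound for $W_d$ holds for small $t$ by \eqref{Qbound}. Fix $N_R$
  admissible for $R$. Let $l$ be so large that $\nu=\nu_l>N_R$ and
  $\cos\delta_l>0$, and let $\abs{d_l}=\kappa_l$. Then
  $\beta(\nu)\neq0$. Put $\tau=\tan\delta_l$ and
  $Z=J_\nu-\tau Y_\nu$.

  By \eqref{shift} the function $f=T_{N'}Z$ is the same for all
  $N'>\nu$. Since $[\chi_\nu,Z]=\frac2\pi(d_l-\alpha(\nu)\tau)$, we have
  \[
  \Res_{\lambda=\nu}(\psi_\lambda\omega_\lambda\rho)
  =-t\,b(\nu)\Big(1-\frac{\alpha(\nu)\tau}{d_l}\Big)\psi_\nu.
  \]
  So for $N<\nu$ formula \eqref{shift} gives
  \begin{equation}\label{Ztilde}
    f=T_N\tilde Z,\qquad
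    \tilde Z=Z+t\,b(\nu)\Big(1-\frac{\alpha(\nu)\tau}{d_l}\Big)\chi_\nu.
  \end{equation}
  By Lemma~\ref{lemTransform}, $f$ solves the radial equation on all
  of $[1,\infty)$. For large $r$ take $N'$ admissible. Then
  \eqref{mass}, \eqref{kernel} and \eqref{Qbound} show that $f-Z$ and
  its derivative decay faster than any power. Hence
  $f_l=f\cos\delta_l$.

  We estimate $f$ at $R$ from \eqref{Ztilde} with $N=N_R$. Write
  $\norm g=\abs{g(R)}+\abs{Dg(R)}/\nu$ and
  $\tilde\omega_\lambda=[\chi_\lambda,\tilde Z]/(\nu^2-\lambda^2)$. Since
  $\abs{\nu+\lambda}\geq\nu$, at $r=R$ we have
  \[
  \abs{\tilde\omega_\lambda}+\abs{D\tilde\omega_\lambda}
  \leq\Big(1+\frac1{\abs{\nu-\lambda}}\Big)
  \big(\abs{\chi_\lambda}+\abs{D\chi_\lambda}\big)\norm{\tilde Z}
  \leq Cw(\lambda)\norm{\tilde Z}
  \]
  for $\lambda\in\Sigma_N$. Indeed, if $\lambda\neq z_l$ then
  $\abs{\nu-\lambda}\geq1/4$ and \eqref{kernel} applies. If
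  $\lambda=z_l$ then $\abs{\nu-\lambda}\geq\kappa_l/4$, while
  $\chi_{z_l}(R)=\alpha(z_l)J_{z_l}(R)$ and $D\chi_{z_l}(R)$ are
  $O(\kappa_l)$ by \eqref{largeOrder}. Using \eqref{mass} and
  \eqref{Qbound} we conclude that
  \[
  \norm{f-\tilde Z}\leq Ct\norm{\tilde Z},
  \]
  where $C$ is independent of $t,d,l$. Fix $t$ so that also
  $Ct\leq1/20$.

  Now let $l\to\infty$. All error terms below are uniform in $d$. By
  \eqref{bLower}, $\tau=o(b(\nu)\kappa_l)$. Therefore
  \[
  \tilde Z=(1+o(1))J_\nu-t\,b(\nu)\,d_l\,(1+o(1))Y_\nu.
  \]
  Put $y=-t\,b(\nu)\,d_l\,Y_\nu(R)$. By \eqref{largeOrder} and
  $b(\nu)\geq e^{-\sqrt\nu}$, the number $y$ has the sign of $d_l$, and
  $\tilde Z(R)/y\to1$, $D\tilde Z(R)/(\nu y)\to-1$. For large $l$ both
  $f(R)/y$ and $-Df(R)/(\nu y)$ therefore lie in $[4/5,6/5]$. This
  gives \eqref{faces}.
\end{proof}

\section{Layers and low angular momenta}
For the remaining angular momenta we use the equation
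\begin{equation}\label{SL}
  (pv')'=p\,\frac{\Lambda-q}{r^2}\,v
\end{equation}
with real coefficients $p(r)>0$, $q(r)$ and a real constant
$\Lambda$. The \emph{angle} of a nontrivial real solution is a
continuous function $\theta$ such that $(v,pv')$ is parallel to
$(\sin\theta,\cos\theta)$. It satisfies Pr\"ufer's equation
\begin{equation}\label{Prufer}
  \theta'=p^{-1}\cos^2\theta+p\,(q-\Lambda)\,r^{-2}\sin^2\theta.
\end{equation}
It crosses multiples of $\pi$ only upwards. So its increment over an
interval differs by at most $\pi$ from $\pi$ times the number of zeros
of $v$ there.

\begin{lemma}\label{lemLayers}
  Let $C_0,\Lambda_*\geq1$. Divide a compact interval
  $I\subset[1,\infty)$ into at least two cells of length $h$, where
  $4h^2C_0^2\Lambda_*\leq1$, and call them heavy and light in
  turn. There is $P_0$, depending only on $I,h,C_0,\Lambda_*$, with
  the following property. Let $P\geq P_0$ and suppose that
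  \begin{enumerate}
  \item $C_0^{-1}\leq p/P\leq C_0$ on heavy cells and
    $C_0^{-1}\leq pP\leq C_0$ on light cells,
  \item $q$ is constant on each cell, $\abs{q-\Lambda}\leq\Lambda_*$,
    and $\abs{q-\Lambda}\geq1/4$ on heavy cells.
  \end{enumerate}
  Let $\mathcal N$ be the number of heavy cells with $q>\Lambda$. Then
  the increment over $I$ of any solution of \eqref{Prufer} differs
  from $\pi\mathcal N$ by at most $3\pi$.
\end{lemma}
\begin{proof}
  It is enough to show that a nontrivial real solution $v$ of
  \eqref{SL} has between $\mathcal N-2$ and $\mathcal N+1$ zeros in
  $I$. Let
  \[
  \mathcal E(u)=\int_Ip\big(u'^2+(\Lambda-q)r^{-2}u^2\big)\,dr,
  \qquad u\in H^1(I).
  \]
  Below $c,C>0$ depend only on $I,h,C_0,\Lambda_*$.

  Take a heavy cell with $q>\Lambda$ which is not at an end of
  $I$. Let $u$ equal $1$ on it and fall linearly to $0$ over the
  nearest third of each neighbour. Then
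  $\mathcal E(u)\leq-cP+C/P<0$ for large $P$. If $v$ had no zero in
  the support of $u$, integration by parts would give
  $\mathcal E(u)=\int pv^2((u/v)')^2\,dr\geq0$. These supports are
  disjoint, so $v$ has at least $\mathcal N-2$ zeros.

  For the upper bound let $\mathcal E_i$ be the part of $\mathcal E$
  coming from a closed cell $I_i$. For $r_0\in I_i$ we have
  $\int_{I_i}u^2\leq2hu(r_0)^2+2h^2\int_{I_i}u'^2$. By the condition
  on $h$,
  \begin{equation}\label{cell}
    \mathcal E_i(u)\geq P^{\pm1}\Big(\frac1{2C_0}\int_{I_i}u'^2\,dr
    -Cu(r_0)^2\Big),
  \end{equation}
  with the upper sign for heavy cells. Suppose that $u\neq0$ vanishes
  at the midpoints of the $\mathcal N$ heavy cells with
  $q>\Lambda$. Then $\mathcal E_i(u)\geq cP\max_{I_i}u^2$ on every
  heavy cell, either by \eqref{cell} or because $\Lambda-q\geq1/4$. On
  a light cell use \eqref{cell} with $r_0$ an endpoint shared with a
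  heavy cell. Summing, we get $\mathcal E(u)>0$ for large $P$.

  If $v$ had $\mathcal N+2$ zeros, its pieces between consecutive
  zeros, extended by zero, would span a space of dimension
  $\mathcal N+1$ on which $\mathcal E=0$. This space would contain a
  nonzero $u$ vanishing at the $\mathcal N$ midpoints, a
  contradiction.
\end{proof}

We shall match the inner and outer solutions by a countable version of
the Poincar\'e--Miranda theorem.
\begin{lemma}\label{lemMiranda}
  Let $F_i$ be continuous real functions on a countable product
  $\prod_i[-a_i,a_i]$. If $\pm F_i(x)\geq0$ whenever $x_i=\pm a_i$,
  then the $F_i$ have a common zero.
\end{lemma}
\begin{proof}
  For finite products this is the theorem in \cite{Miranda}. Setting
  all but the first $j$ coordinates to zero, we find a common zero of
  the first $j$ functions. By compactness these points accumulate as
  $j\to\infty$, and any accumulation point is a zero of every $F_i$.
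\end{proof}

\section{Theorems}
By a \emph{radial scatterer of size $a$} we mean either a bounded real
radial potential $V_0$ supported in $\abs x\leq a$, or a ball
$\abs x\leq a_0$, $0<a_0\leq a$, with the Dirichlet or Neumann
condition. In the second case we put $V_0=0$. The \emph{inner
  solution} of the radial equation is the one which is regular at the
origin, or which satisfies the boundary condition. Its asymptotics
define the phase shift through \eqref{phase}.

\begin{theorem}[Prescribing the phase shifts from outside]\label{thmMain}
  Let $n\geq2$, $k>0$, and let $(\delta_l)_{l\geq0}$ be a rapidly
  decreasing real sequence. For every radial scatterer of size $a$
  there is a real radial $V\in\mathcal S(\R^n)$, vanishing for
  $\abs x\leq a$, such that the scatterer with $V$ added has the phase
  shifts $\delta_l$ modulo $\pi$ at wavenumber $k$. If all $\delta_l$
  are zero, we can have $\abs{V(x)}\leq C\exp(-c\abs x^{1/4})$ with
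  $c>0$.
\end{theorem}
\begin{proof}
  By scaling we may take $k=1$. Let $I=[a+1,a+2]$ and $R=a+3$. Apply
  Proposition~\ref{propTail} with $\eta_0=1$. Choose a smooth $\eta$
  with $0\leq\eta\leq1$, $\eta=0$ for $r\leq a+2$ and $\eta=1$ for
  $r\geq R$. The radial equation for $V_0+\eta W_d$ is \eqref{SL} with
  \[
  \Lambda=\Lambda_l=\nu_l^2,\qquad p=p^0=r,\qquad
  q=q^0=r^2(1-V_0-\eta W_d).
  \]
  Note that $\Lambda_{l+1}-\Lambda_l\geq1$. Fix $L\geq\max(L_0,2)$
  such that $q^0<\Lambda_L$ on $(0,R]$ for all $d$. We set $d_l=0$ for
  $l<L$ and use the parameters
  \begin{equation}\label{parameters}
    c_l\in[-\tfrac14,\tfrac14]\quad(l<L),\qquad
    d_l\in[-\kappa_l,\kappa_l]\quad(l\geq L).
  \end{equation}
  We shall change $p^0,q^0$ inside $I$ only. Let $v_l$ be the inner
  solution of the changed equation. On $r\leq a+1$ it does not depend
  on the parameters.

  \smallskip\emph{Low angular momenta.} Let $l<L$. Normalize the angle
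  $\theta_l$ of $v_l$ by $\theta_l(a+1)\in[0,\pi)$, and let $\Delta_l$
  be its increment over $I$. Since $\mathcal D$ is convex, the angle
  of $f_l$ at $R$ can be chosen as a continuous function
  $\tilde\theta_l(d)$. It is bounded by compactness. The right-hand
  side of \eqref{Prufer} is bounded on $[a+2,R]$. Hence
  \begin{equation}\label{C1}
    \abs{\theta_l(R)-\tilde\theta_l(d)-\Delta_l}\leq C_1,\qquad l<L,
  \end{equation}
  where $C_1$ depends neither on $d$ nor on the coefficients in $I$.

  Choose an even $M$ with $\pi M/2>C_1+4\pi$. Divide $I$ into $L$
  blocks, numbered $0,\ldots,L-1$, each made of $2M$ cells of length
  $h=1/(2LM)$. We take $M$ so large that $h$ satisfies the condition
  of Lemma~\ref{lemLayers} with $C_0=1$ and $\Lambda_*=\Lambda_L$, and
  then fix $P\geq P_0$. Put
  \[
  p^1=\begin{cases}P&\text{on odd cells},\\1/P&\text{on even cells},\end{cases}
  \qquad q^1=\Lambda_j+c_j\quad\text{on block }j.
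  \]
  If $c_l=\pm1/4$, the lemma applies to $p^1,q^1,\Lambda_l$ with
  \[
  \mathcal N=M(L-l-\tfrac12)\pm M/2,
  \]
  whatever the other parameters are.

  To make the coefficients smooth we use
  \begin{equation}\label{smoothing}
    p=\zeta p^1+(1-\zeta)p^0,\qquad q=\zeta q^1+(1-\zeta)q^0.
  \end{equation}
  Here $0\leq\zeta\leq1$ is smooth, has compact support in the union
  of the open cells, and equals $1$ outside a subset of $I$ of small
  measure. The functions $p,1/p,q$ are bounded on $I$ independently of
  $\zeta$ and of the parameters. If the measure is small enough,
  Gronwall's inequality for \eqref{Prufer} shows that the smoothing
  changes each $\Delta_l$, $l<L$, by less than $\pi$, uniformly in the
  parameters. Fix such a $\zeta$ and define
  \[
  F_l=\theta_l(R)-\tilde\theta_l(d)-\pi M(L-l-\tfrac12),\qquad l<L.
  \]
  When $c_l=\pm1/4$, \eqref{C1} gives
  $\pm F_l\geq\pi M/2-4\pi-C_1>0$.

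  \smallskip\emph{High angular momenta.} Let $l\geq L$. We still have
  $q<\Lambda_L\leq\Lambda_l$ on $(0,R]$, so $(pv_l')'$ has the sign of
  $v_l$. For each type of scatterer we can normalize $v_l$ so that it
  starts out with $v_l\geq0$ and $v_l'\geq0$, not both zero. Hence
  $v_l(R)>0$ and $v_l'(R)>0$. Define
  \[
  F_l=v_l'(R)f_l(R)-v_l(R)f_l'(R),\qquad l\geq L.
  \]
  When $d_l=\pm\kappa_l$, \eqref{faces} gives $\pm F_l>0$.

  \smallskip\emph{Matching.} Every $F_l$ is continuous in the
  parameters \eqref{parameters}. By Lemma~\ref{lemMiranda} there is a
  common zero, which we fix. Since $M(L-l-\frac12)$ is an integer, the
  Cauchy data of $v_l$ and $f_l$ at $R$ are parallel for every $l$. So
  $v_l$ is a nonzero multiple of $f_l$ on $[R,\infty)$.

  It remains to return to a potential. Let $g=(p/r)^{1/2}$, which is
  smooth and equals $1$ outside $I$. Equation \eqref{SL} reads
  $D(g^2Dv_l)=g^2(\nu_l^2-q)v_l$. Hence $\varphi_l=gv_l$ solves
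  \eqref{radial} with the potential
  \[
  V_0+V:=1+r^{-2}\big(g^{-1}D^2g-q\big).
  \]
  The function $V$ defined by this formula is smooth and real. It
  vanishes for $r\leq a+1$ and equals $W_d$ for $r\geq R$. Thus
  $V\in\mathcal S(\R^n)$, and the inner solution $\varphi_l$ has phase
  shift $\delta_l$. If all $\delta_l$ vanish then $b=u_0$, and
  \eqref{Qbound} gives the stated decay.
\end{proof}

Exponential decay cannot be demanded. If $n\geq3$, $V_0\neq0$ and all
$\delta_l$ vanish, it would contradict the uniqueness theorem of
\cite{Novikov94,ER}.

\begin{theorem}[Characterization of the data]\label{thmChar}
  Let $n\geq2$ and $k>0$, and let $(S_l)_{l\geq0}$ be a complex
  sequence. The following are equivalent.
  \begin{enumerate}
  \item There is a real radial $V\in\mathcal S(\R^n)$ whose phase
    shifts at wavenumber $k$ satisfy $e^{2i\delta_l}=S_l$ for all $l$.
  \item $\abs{S_l}=1$ for all $l$, and $(S_l-1)$ is rapidly decreasing.
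  \end{enumerate}
\end{theorem}
\begin{proof}
  The scattering matrix $S$ of a real Schwartz potential is unitary,
  and $S-1$ has a smooth kernel on
  $\mathbb S^{n-1}\times\mathbb S^{n-1}$; see e.g.\ \cite{Yafaev}. So
  $S-1$ remains bounded after composition with any power of the
  spherical Laplacian, and (1) implies (2). Conversely, under (2) we
  can write $S_l=e^{2i\delta_l}$ with $\abs{\delta_l}\leq\pi/2$. This
  sequence is rapidly decreasing, and Theorem~\ref{thmMain} with
  $V_0=0$ gives (1).
\end{proof}

We turn to Maxwell's equations
\[
\nabla\times E=ik\mu H,\qquad\nabla\times H=-ik\varepsilon E
\]
with radial scalar $\varepsilon,\mu>0$, outside a perfectly conducting
ball $\abs x\leq a$ in $\R^3$. The fields split into two polarizations
for each $l\geq1$. In the first $E$, and in the second $H$, has the
form $r^{-1}v(r)\,\hat x\times\nabla_{\mathbb S^2}\mathcal Y_l$. We
label them by $i=1,2$. Then $v$ solves \eqref{SL} with
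\begin{equation}\label{Mie}
  \Lambda=l(l+1),\qquad q=k^2r^2\varepsilon\mu,\qquad
  p=p_1=1/\mu\quad\text{or}\quad p=p_2=1/\varepsilon,
\end{equation}
and with $v(a)=0$ or $v'(a)=0$, respectively. The phase shifts
$\delta_{i,l}$ are defined by applying \eqref{phase} to $r^{-1/2}v$,
with $\nu_l=l+1/2$. The scattering matrix has the eigenvalues
$\exp(2\sqrt{-1}\,\delta_{i,l})$. It is that of vacuum exactly when
all phase shifts vanish modulo $\pi$.

\begin{theorem}[An exact isotropic cloak]\label{thmMaxwell}
  Let $a,k>0$, and let $(\delta_{1,l})_{l\geq1}$ and
  $(\delta_{2,l})_{l\geq1}$ be rapidly decreasing real sequences.
  There are positive radial functions
  $\varepsilon,\mu\in1+\mathcal S(\R^3)$, equal to $1$ near the ball
  $\abs x\leq a$, such that this perfectly conducting ball in the
  medium $(\varepsilon,\mu)$ has the phase shifts $\delta_{i,l}$
  modulo $\pi$.
\end{theorem}
\begin{proof}
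  Take $k=1$ and $I,R,\eta$ as before. Apply
  Proposition~\ref{propTail} to each of the two sequences, with
  $\nu_0=1/2$, $\delta_{i,0}=0$ and a small $\eta_0$. This gives tails
  $W_i$ and solutions $f_{i,l}$, depending on parameters
  $d^i\in\mathcal D$.

  We first realize both tails by one medium. We look for $g_1,g_2>0$
  on $[1,\infty)$ with
  \begin{equation}\label{Ermakov}
    g_i''=g_i\big(W_i-1+(g_1g_2)^{-2}\big),\qquad g_i-1\in\mathcal S_+.
  \end{equation}
  In terms of $\phi_\pm=(g_1-1)\pm(g_2-1)$ the system is
  $\phi_+''+4\phi_+=\mathcal R_+$, $\phi_-''=\mathcal R_-$. Here
  $\mathcal R_\pm$ is $g_1W_1\pm g_2W_2$ plus a smooth function of
  $\phi=(\phi_+,\phi_-)$ which vanishes to second order at $0$. So we
  solve
  \[
  \phi_+(r)=\int_r^\infty\frac{\sin2(s-r)}2\,\mathcal R_+\,ds,\qquad
  \phi_-(r)=\int_r^\infty(s-r)\,\mathcal R_-\,ds.
  \]
  Both kernels are bounded by $s$, and
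  $\abs{W_i}\leq\eta_0r^{-5}$. For small $\eta_0$ the right-hand side
  is therefore a contraction on a ball of radius $C\eta_0$ for the
  norm $\sup r^3\abs\phi$. The solution has $g_i\geq1/2$, and
  $g_i,g_i'$ depend continuously on $(d^1,d^2)$. If $\phi=O(r^{-m})$
  with $m\geq3$, the integral equations give $\phi=O(r^{2-2m})$. Hence
  $\phi$ decays faster than any power. By the equations so do its
  derivatives. This proves \eqref{Ermakov}.

  Put $p_i^0=1+\eta(g_i^2-1)$, $q^0=r^2/(p_1^0p_2^0)$ and
  $\Lambda_l=l(l+1)$. For $r\geq R$ the substitution $y=g_iv$ and
  \eqref{Ermakov} turn \eqref{SL} into
  $y''=(\Lambda_lr^{-2}-1+W_i)y$. Thus
  \[
  \tilde f_{i,l}=r^{1/2}f_{i,l}/g_i
  \]
  solves \eqref{SL} there and has phase shift $\delta_{i,l}$. The
  numbers $g_i'(R)/g_i(R)$ are bounded uniformly in the parameters. So
  by \eqref{faces} we can fix $L\geq2$ such that $q^0<\Lambda_L$ on
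  $(0,R]$, and
  \[
  \pm\tilde f_{i,l}(R)>0>\pm\tilde f_{i,l}'(R)\qquad
  \text{if }l\geq L\text{ and }d^i_l=\pm\kappa_l.
  \]

  We now repeat the proof of Theorem~\ref{thmMain} with
  $\tilde f_{i,l}$ in the place of $f_l$. The parameters are
  $c_{i,l}\in[-\frac14,\frac14]$ for $1\leq l<L$ and $d^i_l$ for
  $l\geq L$. Estimate \eqref{C1} holds for both polarizations. Divide
  $I$ into blocks numbered $1,\ldots,L-1$, each of $2M$ cells. On
  block $j$ put
  \[
  (p_1^1,q^1)=\begin{cases}
  (P,\ \Lambda_j+c_{1,j})&\text{on odd cells},\\
  (1/P,\ \Lambda_j+c_{2,j})&\text{on even cells},
  \end{cases}
  \qquad p_2^1=\frac{r^2}{q^1p_1^1}.
  \]
  Note that $1<q^1<\Lambda_L$. The odd cells are heavy for the first
  polarization and the even cells for the second. In both cases
  hypothesis (1) of Lemma~\ref{lemLayers} holds with
  $C_0=R^2+\Lambda_L$, which is independent of $M$ and $P$. Choose $M$
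  and then $P$ as before, using this $C_0$. If $c_{i,l}=\pm1/4$, the
  lemma applies to polarization $i$ with
  $\mathcal N=M(L-l-\frac12)\pm M/2$, whatever the other parameters
  are.

  Smooth $p_1$ and $q$ by \eqref{smoothing} and set
  $p_2=r^2/(qp_1)$. Again $\zeta$ can be chosen so that the increments
  for $l<L$ change by less than $\pi$, and again $q<\Lambda_L$ on
  $[a,R]$. The functions $F_{i,l}$, defined like $F_l$, therefore have
  the signs required by Lemma~\ref{lemMiranda}. At a common zero each
  inner solution is a multiple of $\tilde f_{i,l}$ for $r\geq R$. By
  \eqref{Mie} the medium $\mu=1/p_1$, $\varepsilon=1/p_2$ has all the
  stated properties.
\end{proof}

\section{Relation to the Newton--Sabatier method}\label{secRelation}
The algebra in Lemma~\ref{lemTransform} is that of the
Gelfand--Levitan equation, which Regge and Newton adapted to fixed
energy \cite{Regge,Newton}. In our notation the Newton--Sabatier
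method takes
\[
\chi_\lambda=J_\lambda,\qquad
\Omega(\lambda,\nu)=\int_0^rJ_\lambda(s)J_\nu(s)\,\frac{ds}s,
\]
and a measure made of atoms at the points $\nu_l$. Other orders,
including complex ones, appear in \cite{Sabatier67,CT,LF}. An atom
contributes a multiple of $J_\lambda(r)^2$ to $Q$ at first order, and
this decays only like $1/r$. That is the source of the long tails.

What we add is the choice of the measure. Its atoms are the residues
of its continuous part, so any finite number of them can be removed by
moving the contour. This is a Sommerfeld--Watson transformation, and
as in the method of Deift and Zhou \cite{DZ} it is applied to an
integral equation and not only to an integral. Nothing would be gained
unless the density were small along the whole new contour. This is
what the function of \cite{Blasten} provides. Superposing its
dilations keeps the decay and also makes the density large enough on
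the real axis to dominate the given phase shifts.

The Born approximation suggests why the arc has radius $\sqrt r$; this
remark plays no part in the proofs. For $n=3$ and $k=1$ it expresses
$\hat V(\xi)$, $\abs\xi\leq2$, as a multiple of
$\sum(2l+1)\delta_lP_l(1-\abs\xi^2/2)$. The $m$th derivative of the
Legendre polynomial $P_l$ at $-1$ has size $l^{2m}$. So adjusting the
$l$th phase shift alone takes a potential reaching out to
$r\approx l^2$. Its nonlinear effects may then disturb phase shifts up
to order $l^2$. Equation \eqref{GL} is exact, so we never have to
iterate against this loss.

Thin isotropic layers of high contrast, and the almost trapped states
they can create, are familiar from the approximate cloaks of
\cite{GKLU11}. A fixed point argument was used in \cite{BCN} to cancel
finitely many far-field values exactly. In our proof the layers need
not approximate a cloak. They only have to turn finitely many angles
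far enough, while keeping $q<\Lambda_L$ so that no higher mode
resonates.

\section{Conclusions}
For real radial Schwartz potentials, unitarity and smoothness are the
only restrictions on the scattering amplitude at one energy. Any such
amplitude is compatible with any radial scatterer of compact
support. The same construction gives an exact electromagnetic cloak
for a conducting ball, made of a smooth, lossless and isotropic
medium.

The results have clear limits. The media are designed for one
frequency, they are not compactly supported, and the contrast in the
layered shell may be very large. We do not claim that the decay rate
in Theorem~\ref{thmMain} is the best possible. Radial symmetry is used
throughout, and the characterization without it is not settled
here. The plane, where that problem is formally determined, would be
the natural next case.

\end{document}
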